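\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\def\C{{\bf C}}
\def\m{{\mathfrak m}}
\def\Sp{{\mathrm{Sp}}}
\def\End{{\mathrm{End}}}
\def\ind{{\mathrm{ind}}}

\begin{document}

\title[The Weil representation of a ramified unitary group]
{A short decomposition of the Weil representation of a ramified
unitary group over a finite local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herman and Szechtman showed that the Weil representation of a unitary
group over a ramified quadratic extension of a finite local principal
ring of odd characteristic is multiplicity free with monomial
constituents, and determined these constituents, their number and
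their Clifford theory. We give a short, self-contained proof. The Weil
module is written as a sum of induced linear characters, and the number
of summands is seen to be the dimension of its endomorphism algebra. No
induction on the ring is needed, and one formula gives all the degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $F/K$ be a ramified quadratic extension of non-archimedean local
fields whose residue field $F_q$ has odd order. Write $\mathcal R$,
$\mathcal O$ for the rings of integers of $F$, $K$, and $\mathcal P$,
$\mathfrak p$ for their maximal ideals. In studying the Weil
representation of a unitary group over $F$ on a maximal compact
subgroup, one is led to the finite unitary groups $U_m(A)$, where
$A=\mathcal R/\mathcal P^{2\ell}$. Such a group lies in
$\Sp_{2m}(\mathcal O/\mathfrak p^\ell)$, from which it inherits a Weil
module $X$ of dimension $q^{\ell m}$.

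Herman and Szechtman \cite{HS} found the irreducible constituents of
$X$. They proved that these are monomial and occur once each, counted
them, described them by Clifford theory over an abelian congruence
subgroup, and computed their degrees when $\ell=1$. In their proof $X$
is split into two layers. The top one is decomposed by Clifford theory,
the bottom one is recognized as a Weil module over a smaller ring, and
induction on $\ell$ finishes the argument. They rely on Cruickshank,
Herman, Quinlan and Szechtman \cite{CHQS} for the classification of
hermitian forms over $A$, a case of Witt's theorem, and the surjectivity
of reduction maps between unitary groups. The degrees for arbitrary
$\ell$ are derived in \cite{CHQS} from the orders of unitary groups and
of stabilizers. Shau and Szechtman \cite{SS} later extended the Clifford
theory to other congruence subgroups, taking the decomposition and the
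main step in the computation of the inertia group from \cite{HS}.

The purpose of this paper is to prove the whole result of \cite{HS},
namely Theorems \ref{main}, \ref{clifford} and \ref{numbers} below, by a
shorter route. Let $V$ be the underlying hermitian module, and let $P_n$
be the set of its primitive vectors modulo $\mathcal P^n$. The nonzero
vectors of $V$ are indexed by $P_1,\dots,P_{2\ell}$, while $X$ is the
sum of a trivial line and lines indexed by $P_1,\dots,P_\ell$. The
scalars of norm one cut the span of each orbit in $P_n$ into
$2q^{\lfloor n/2\rfloor}$ monomial modules. In this way $P_n$ supplies
as many summands of $X$ as there are orbits in $P_{2n-1}$ and $P_{2n}$
together. But the number of orbits in $V$ is the dimension of the
endomorphism algebra of $X$, so the summands are irreducible and
pairwise non-isomorphic. This needs just two lemmas on the sets $P_n$,
both proved here, and the same lemmas give the degrees. We use no
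induction on $\ell$, no classification of forms, no lifting of unitary
groups and no group orders. Clifford theory plays no part in the
decomposition; the inertia groups are found afterwards in a few lines.

Several ingredients are borrowed. The model of $X$ and the inducing
characters of the top layer are those of \cite[\S4, \S6]{HS}. The
relation between orbits and endomorphisms is that of Cliff, McNeilly and
Szechtman \cite[Theorem 4.5]{CMS}. Herman, Shau and Szechtman
\cite[\S5]{HSS} use it to prove irreducibility, by induction, for
skew-hermitian forms over $\mathcal R/\mathcal P^{2\ell-1}$, and in
\cite[\S9]{HS} it serves to confirm the number of constituents once
these are known. The transitivity statement for $n=2\ell$ is
\cite[Theorem 4.1]{CHQS}; our proof uses classical quasi-reflections
\cite{D}. Congruence (\ref{rankone}) below comes, for $n=\ell$, from
\cite[\S5]{HS}, and we reach the other layers through the Cayley
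transform, as is done for lattice models in \cite[Chapter 5]{MVW}.

We proceed as follows. \S\ref{model} sets up the Weil module and finds
the dimension of its endomorphism algebra. \S\ref{orbits} contains the
two lemmas on primitive vectors, and \S\ref{dec} deduces the
decomposition. \S\ref{cliff} treats Clifford theory. In \S\ref{deg} the
number and degrees of the constituents are made explicit with the
classical count of points on a quadric over $F_q$. That count is the
only result we quote beyond elementary representation theory.

\section{The Weil module and its endomorphisms}
\label{model}

Throughout, $R$ is a finite commutative local principal ring, with
maximal ideal $\m=Rx$ of nilpotency degree $\ell\geq1$ and residue field
$F_q$ of odd order. We put $A=R\oplus Ry$, where $y^2=x$, with
involution $(r+sy)^*=r-sy$. The fixed ring is $R$, and $a^*\equiv a\bmod
y$ for all $a\in A$. The ideals of $A$ are the $y^nA$, $0\leq n\leq
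2\ell$. The ideal $y^nA$ has index $q^n$ and annihilator $y^{2\ell-n}A$,
and $R\cap y^nA=\m^{\lceil n/2\rceil}$.

Let $V$ be a free $A$-module of rank $m\geq1$, and let $h$ be a
non-degenerate hermitian form on $V$, linear in the second variable.
Let $U=U_m(A)$ be its unitary group. The scalars in
$N=\{z\in A\,|\,zz^*=1\}$ form a central subgroup of $U$. A vector is
primitive if it is not in $yV$. A primitive vector $v$ belongs to a
basis, so $h(v,u)=1$ for some $u\in V$. As every nonzero vector is a
power of $y$ times a primitive one, it follows that
\begin{equation}
\label{nondeg}
h(V,v)\subseteq y^nA\iff v\in y^nV.
\end{equation}

Fix a linear character $\lambda$ of $R^+$ whose kernel contains no
nonzero ideal, and put $\mu(r+sy)=\lambda(2s)$. Then $\mu(R)=1$ and
$\mu(a^*)=\mu(a)^{-1}$. The kernel of $\mu$ contains no nonzero ideal of
$A$, since $\mu((r+sy)A)=1$ forces $\lambda(sR)=\lambda(rR)=1$.
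Therefore
$$
\langle v,w\rangle=\mu(h(v,w))
$$
is a non-degenerate, alternating, $U$-invariant bicharacter of $V$.

The Heisenberg group is $H=A\times V$, with product
$$
(a,v)(a',w)=(a+a'+h(v,w),v+w),
$$
and $U$ acts on it through $V$. A Schr\"odinger representation is an
irreducible representation $S$ of $H$ in which $(a,0)$ acts as
$\mu(a)$. A Weil representation is a representation $W$ of $U$ on the
same space such that $W(g)S(a,v)W(g)^{-1}=S(a,gv)$. If $d(r+sy)=2s$,
then $(a,v)\mapsto(d(a),v)$ maps $H$ equivariantly onto the Heisenberg
group of the symplectic form $d\circ h$. So the restriction to $U$ of a
Weil representation of $\Sp_{2m}(R)$ of type $\lambda$ is a Weil
representation in this sense.

Let $L=y^\ell V$, so that $h(L,L)=0$. Let $X$ be the module for
$H\rtimes U$ induced from the linear character $(a,u)g\mapsto\mu(a)$ of
$(A\times L)\rtimes U$, and write $S$ and $W$ for the actions of $H$ and
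$U$ on $X$. The vectors $e_v=(0,v)\otimes1$ form a basis of $X$ as $v$
runs over a transversal for $L$ in $V$. For $v,w\in V$ and $u\in L$ we
have
\begin{equation}
\label{action}
e_{v+u}=\langle u,v\rangle e_v,\qquad
S(a,w)e_v=\mu(a)\langle w,v\rangle e_{w+v},\qquad
W(g)e_v=e_{gv}.
\end{equation}

\begin{prop}
\label{end}
Up to equivalence, $S$ is the only Schr\"odinger representation, and
the Weil representations are the products of $W$ with the linear
characters of $U$. Moreover, $\dim\End_U(X)$ is the number of $U$-orbits
in $V$.
\end{prop}

\begin{proof}
Put $S_w=S(0,w)$. Then $S_vS_wS_v^{-1}=\langle 2v,w\rangle S_w$. The
characters $v\mapsto\langle 2v,w\rangle$ are distinct for distinct $w$,
so the $S_w$ are linearly independent. There are
$q^{2\ell m}=(\dim X)^2$ of them, so they form a basis of $\End(X)$.
Thus $S$ identifies the quotient of $\C H$ by the relations
$(a,0)=\mu(a)$ with the matrix algebra $\End(X)$, whose only irreducible
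module is $X$. This and Schur's lemma give the first assertion. The
second holds because $U$ permutes our basis by
$W(g)S_wW(g)^{-1}=S_{gw}$.
\end{proof}

Multiplication by a linear character of $U$ does not affect
multiplicities, degrees, monomiality or inertia groups, so it suffices
to study $W$.

\section{Primitive vectors of a given length}
\label{orbits}

Let $b(v,w)\in F_q$ be the class of $h(v,w)$ modulo $y$. This is a
non-degenerate symmetric bilinear form on $V/yV$. For $c\in F_q$, let
$\nu(c)$ be the number of nonzero $v\in V/yV$ with $b(v,v)=c$, and let
$\kappa$ be the number of $c$ such that $\nu(c)>0$.

For $1\leq n\leq 2\ell$, let $P_n$ be the set of classes of primitive
vectors modulo $y^nV$; we often denote a class by a representative. The
length $h(v,v)$ of $v\in P_n$ is well defined in
$R_n=R/\m^{\lceil n/2\rceil}$. Given $t\in R_n$, with image $\bar t$ in
$F_q$, let $P_n(t)$ consist of the classes of length $t$. Finally, put
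$\Lambda_n=\{t\in R_n\,|\,\nu(\bar t)>0\}$, so that
\begin{equation}
\label{Lambda}
|\Lambda_n|=\kappa q^{\lceil n/2\rceil-1}.
\end{equation}

\begin{lem}
\label{size}
For $t\in R_n$ we have
$|P_n(t)|=\nu(\bar t)\,q^{m(n-1)-\lceil n/2\rceil+1}$. In particular,
$P_n(t)$ is non-empty exactly when $t\in\Lambda_n$.
\end{lem}

\begin{proof}
Let $v\in V$ be primitive and choose $u$ with $h(v,u)=1$. For
$w\in v+yV$ and $r,r'\in\m$, the lengths of $w+ru$ and $w+r'u$ differ by
$$
(r-r')\big(h(w,u)+h(u,w)+(r+r')h(u,u)\big).
$$
The second factor is congruent to $2$ modulo $y$, so is a unit. Hence
length maps $w+\m u$ injectively, and therefore bijectively, to
$h(v,v)+\m$. The cosets $w+\m u$ partition $v+yV$, so every element of
$h(v,v)+\m$ occurs equally often as a length in $v+yV$. Consequently the
$q^{m(n-1)}$ classes in $P_n$ lying over $v+yV$ are shared equally among
the $q^{\lceil n/2\rceil-1}$ elements of $R_n$ lying over $b(v,v)$.
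\end{proof}

\begin{lem}
\label{witt}
The $U$-orbits in $P_n$ are the sets $P_n(t)$, $t\in\Lambda_n$.
\end{lem}

\begin{proof}
If $u\in V$ and $c\in A^\times$ satisfy $c+c^*=h(u,u)$, then
$$
\sigma_{u,c}(v)=v-c^{-1}h(u,v)u
$$
defines an element of $U$. Indeed,
$$
h(\sigma_{u,c}v,\sigma_{u,c}w)-h(v,w)
=(cc^*)^{-1}h(v,u)h(u,w)\big(h(u,u)-c-c^*\big)=0.
$$

Let $v,w$ be primitive, with $h(v,v)\equiv h(w,w)\bmod y^n$. We must
move $v$ to $w$ modulo $y^nV$. Suppose first that $b(v,w)\neq b(v,v)$,
and take
$$
u=v-w,\qquad c=h(u,v)+\big(h(w,w)-h(v,v)\big)/2.
$$
Then $c+c^*=h(u,u)$, and $c$ is congruent modulo $y^n$ to the unit
$h(u,v)$. Thus $\sigma_{u,c}(v)\equiv v-u=w\bmod y^nV$.

Suppose next that $b(v,w)=b(v,v)$. It is enough to find $g\in U$ with
$b(gv,w)\neq b(v,v)$, for then the first case applies to $gv$ and $w$.
If $b(v,v)\neq0$, take $g=-1$. Otherwise $b(v,v)=b(v,w)=0$. A vector
space is not a union of two hyperplanes, so there is $u$ with
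$b(u,v)\neq0$ and $b(u,w)\neq0$. Adding $v$ to $u$ preserves these two
values and changes $b(u,u)$ by $2b(u,v)$, so we may also assume
$b(u,u)\neq0$. Then $g=\sigma_{u,h(u,u)/2}$ gives
$b(gv,w)=-2b(u,v)b(u,w)/b(u,u)\neq0$.
\end{proof}

\begin{cor}
\label{count}
{\rm(a)} The subgroup $N_n=N\cap(1+y^nA)$ has index
$2q^{\lfloor n/2\rfloor}$ in $N$. Every $c\in A$ with
$cc^*\equiv1\bmod y^n$ is congruent modulo $y^n$ to an element of $N$.

{\rm(b)} The number of $U$-orbits in $V$ is
$1+2\kappa(1+q+\dots+q^{\ell-1})$.
\end{cor}

\begin{proof}
(a) Apply both lemmas to $V=A$, $h(a,a')=a^*a'$ and $t=1$. Here $U=N$,
$\nu(1)=2$, and the class of $1$ has stabilizer $N_n$.

(b) The map $v\mapsto y^{2\ell-n}v$ is a $U$-equivariant bijection from
$P_n$ onto $y^{2\ell-n}V\setminus y^{2\ell-n+1}V$. So there are
$1+\sum_{n=1}^{2\ell}|\Lambda_n|$ orbits, and (\ref{Lambda}) applies.
\end{proof}

\section{Decomposition of the Weil module}
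\label{dec}

From now on $1\leq n\leq\ell$. For $v$ primitive, the line
$X_{n,v}=\C e_{y^{\ell-n}v}$ depends only on the class of $v$ in $P_n$.
Every nonzero element of $V/L$ is $y^{\ell-n}v+L$ for a unique $n$ and a
unique $v\in P_n$. Hence
\begin{equation}
\label{layers}
X=\C e_0\oplus\bigoplus_{n=1}^{\ell}\bigoplus_{t\in\Lambda_n}X(n,t),
\qquad\text{where}\quad X(n,t)=\bigoplus_{v\in P_n(t)}X_{n,v}.
\end{equation}
We call the sum of the $X(n,t)$, for fixed $n$, the $n$th layer of $X$.

The group $U$ fixes $e_0$ and permutes the other lines by
$gX_{n,v}=X_{n,gv}$. The stabilizer of $X_{n,v}$ is
$$
C_n(v)=\{g\in U\,|\,gv\equiv v\bmod y^nV\}.
$$
Put $\mu_n(a)=\mu((-x)^{\ell-n}a)$. If $g\in C_n(v)$ then
$y^{\ell-n}(gv-v)\in L$, so by (\ref{action}) $g$ acts on $X_{n,v}$ as
the scalar
$$
\beta_{n,v}(g)=\langle y^{\ell-n}(gv-v),y^{\ell-n}v\rangle
=\mu_n(h(gv,v)).
$$

Let $B_n(v)=NC_n(v)$, and note that $N\cap C_n(v)=N_n$. Let $\Phi(n,t)$
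be the set of linear characters of $N$ agreeing with $\beta_{n,v}$ on
$N_n$, where $v$ has length $t\in\Lambda_n$. This set has
$2q^{\lfloor n/2\rfloor}$ elements by Corollary \ref{count}(a), and it
does not depend on $v$ by Lemma \ref{witt}, since $N$ is central. For
each $\phi\in\Phi(n,t)$ the formula
$$
\gamma_{n,v,\phi}(zg)=\phi(z)\beta_{n,v}(g),\qquad z\in N,\ g\in C_n(v),
$$
defines a linear character of $B_n(v)$ extending $\beta_{n,v}$. Let
$X(n,t,\phi)$ be the $\phi$-eigenspace of $N$ in $X(n,t)$.

\begin{thm}
\label{main}
The Weil module is multiplicity free, and
\begin{equation}
\label{full}
X=\C e_0\oplus\bigoplus_{n=1}^{\ell}\ \bigoplus_{t\in\Lambda_n}\
\bigoplus_{\phi\in\Phi(n,t)}X(n,t,\phi)
\end{equation}
is its decomposition into irreducible $U$-modules. Moreover:

{\rm(a)} $X(n,t,\phi)$ is monomial, with character
$\ind_{B_n(v)}^U\gamma_{n,v,\phi}$ for any $v\in P_n(t)$.

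{\rm(b)} $X(n,t,\phi)$ has dimension $\frac12\nu(\bar t)q^{(m-1)(n-1)}$.

{\rm(c)} The $n$th layer has $2\kappa q^{n-1}$ constituents. The total
number of constituents is $1+2\kappa(1+q+\dots+q^{\ell-1})$, which is
the number of $U$-orbits in $V$.
\end{thm}

\begin{proof}
Fix $v\in P_n(t)$ and write $B=B_n(v)$, $C=C_n(v)$. By Lemma \ref{witt},
$X(n,t)$ has character $\ind_C^U\beta_{n,v}$. The $\gamma_{n,v,\phi}$
are $[B:C]$ distinct extensions of $\beta_{n,v}$ to $B$, so by Frobenius
reciprocity their sum is $\ind_C^B\beta_{n,v}$. Therefore
$$
\ind_C^U\beta_{n,v}=\sum_{\phi\in\Phi(n,t)}\ind_B^U\gamma_{n,v,\phi}.
$$
The central subgroup $N$ acts through $\phi$ on the term indexed by
$\phi$. This proves (a) and, with (\ref{layers}), the equality
(\ref{full}). The dimension of $X(n,t,\phi)$ is
$[U:B]=|P_n(t)|/2q^{\lfloor n/2\rfloor}$, so (b) follows from Lemma
\ref{size}.

The $n$th layer contributes
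$\kappa q^{\lceil n/2\rceil-1}\cdot2q^{\lfloor n/2\rfloor}=2\kappa
q^{n-1}$ summands to (\ref{full}), all nonzero. By Corollary
\ref{count}(b) and Proposition \ref{end}, the total number of summands
is then equal to $\dim\End_U(X)$. The projections onto the summands are
linearly independent, so they span $\End_U(X)$. Thus every
$U$-endomorphism of $X$ acts on each summand as a scalar. By complete
reducibility, the summands are irreducible and pairwise non-isomorphic.
\end{proof}

\begin{note}
The module $Top$ of \cite{HS} is the $\ell$th layer. Since $-1\notin
N_\ell$, exactly half of the $\phi\in\Phi(\ell,t)$ satisfy $\phi(-1)=1$.
So each of the two eigenspaces $Top^\pm$ of $-1$ contains half of the
constituents of $Top$ and has dimension $(q^{\ell m}-q^{(\ell-1)m})/2$.
The module $Bot$ of \cite{HS} is the span of the $e_{yv}$, $v\in V$. If
$\ell>1$, then (\ref{action}) shows that $e_{yv}\mapsto e_{\bar v}$
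identifies it with the Weil module built from $\bar V=V/y^{2\ell-2}V$
and $\mu_{\ell-1}$, on which $U$ acts by reduction.
\end{note}

\section{Clifford theory over congruence subgroups}
\label{cliff}

The congruence subgroup
$$
U(y^n)=\{g\in U\,|\,(g-1)V\subseteq y^nV\}
$$
is normal in $U$ and lies in every $C_n(v)$. It is abelian when
$n=\ell$, which is the case considered in \cite{HS}. Let $\alpha_{n,v}$
be the restriction of $\beta_{n,v}$ to $U(y^n)$. It depends only on the
class of $v$ in $P_n$, and its conjugate by $g\in U$ is
$\alpha_{n,gv}$.

\begin{prop}
\label{sep}
Let $v,w$ be primitive. Then $\alpha_{n,v}=\alpha_{n,w}$ if and only if
$v\equiv zw\bmod y^nV$ for some $z\in N$.
\end{prop}

\begin{proof}
The condition is sufficient because $N$ is central. For the converse,
let $a\in y^nA$ and $u,u'\in V$, and consider the operator
$$
T=a\,h(u,-)u'-a^*h(u',-)u.
$$
It is skew-adjoint for $h$ and maps $V$ into $y^nV$. Hence
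$g=(1+T)(1-T)^{-1}$ lies in $U(y^n)$, and $g\equiv1+2T\bmod y^{2n}$. We
have $h(Tv,v)=k-k^*$, where $k=a^*h(v,u)h(u',v)$. Since $\mu_n$ is
trivial on $R$ and on $y^{2n}A$, it follows that
$$
\alpha_{n,v}(g)=\mu_n(2k-2k^*)=\mu_n\big(4a^*h(v,u)h(u',v)\big),
$$
and similarly for $w$. Suppose $\alpha_{n,v}=\alpha_{n,w}$ and let $a$
vary. As $\ker\mu$ contains no nonzero ideal, $y^{2\ell-n}$ annihilates
$h(v,u)h(u',v)-h(w,u)h(u',w)$. That is,
\begin{equation}
\label{rankone}
h(v,u)h(u',v)\equiv h(w,u)h(u',w)\bmod y^n,\qquad u,u'\in V.
\end{equation}
Choose $u$ with $h(v,u)=1$ and put $c=h(w,u)$. Then (\ref{rankone}) and
(\ref{nondeg}) give $v\equiv cw\bmod y^nV$. Pairing this with $u$ gives
$1\equiv c^*c\bmod y^n$, so by Corollary \ref{count}(a) we may replace
$c$ by an element of $N$.
\end{proof}

\begin{thm}
\label{clifford}
Let $v\in P_n(t)$. The stabilizer of $\alpha_{n,v}$ in $U$ is $B_n(v)$.
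The constituents of the $n$th layer lying over $\alpha_{n,v}$ are the
$X(n,t,\phi)$, $\phi\in\Phi(n,t)$. On restriction to $U(y^n)$, each of
them is the sum of the distinct conjugates of $\alpha_{n,v}$, each
occurring once, and its Clifford correspondent over $\alpha_{n,v}$ is
$\gamma_{n,v,\phi}$.
\end{thm}

\begin{proof}
By Proposition \ref{sep}, $g$ stabilizes $\alpha_{n,v}$ if and only if
$z^{-1}g\in C_n(v)$ for some $z\in N$. The same proposition shows that
$\alpha_{n,v}$ determines the length of $v$ in $R_n$, so $\alpha_{n,v}$
does not occur in $X(n,t')$ for $t'\neq t$. The rest follows from
Theorem \ref{main}(a), because $\gamma_{n,v,\phi}$ is an extension of
$\alpha_{n,v}$ to its stabilizer.
\end{proof}

\section{Number and degrees of the constituents}
\label{deg}

It remains to evaluate $\nu$ and $\kappa$. Write $m=2r$ or $m=2r+1$. Let
$\eta$ be the quadratic character of $F_q$, with $\eta(0)=0$, and put
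$\varepsilon=\eta((-1)^r\det b)$. By \cite[Theorems 6.26 and 6.27]{LN},
the number of $v\in V/yV$ with $b(v,v)=c$ is
$q^{2r}+\varepsilon\eta(c)q^r$ when $m$ is odd. When $m$ is even it is
$q^{2r-1}-\varepsilon q^{r-1}$ for $c\neq0$, and
$q^{2r-1}+\varepsilon(q-1)q^{r-1}$ for $c=0$. Removing the zero vector,
we obtain
\begin{equation}
\label{nu}
\nu(c)=\begin{cases}
q^r(q^r+\varepsilon\eta(c)) & \text{if } m=2r+1,\ c\neq0,\\
q^{2r}-1 & \text{if } m=2r+1,\ c=0,\\
q^{r-1}(q^r-\varepsilon) & \text{if } m=2r,\ c\neq0,\\
(q^r-\varepsilon)(q^{r-1}+\varepsilon) & \text{if } m=2r,\ c=0.
\end{cases}
\end{equation}

\begin{thm}
\label{numbers}
The Weil module consists of the trivial module together with, for each
$1\leq n\leq\ell$ and each $c\in F_q$ with $\nu(c)>0$, a family of
$2q^{n-1}$ irreducible modules of dimension
$\frac12\nu(c)q^{(m-1)(n-1)}$, where $\nu(c)$ is given by
{\rm(\ref{nu})}. The number of irreducible constituents is:

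\noindent$\bullet$ $q^\ell$ if $m=1$;

\noindent$\bullet$ $2q^\ell-1$ if $m=2$ and $\varepsilon=-1$;

\noindent$\bullet$ $2(q^\ell+\dots+q)+1$ if $m>2$, or if $m=2$ and
$\varepsilon=1$.
\end{thm}

\begin{proof}
There are $q^{\lceil n/2\rceil-1}$ elements $t\in R_n$ with $\bar t=c$,
and each has $|\Phi(n,t)|=2q^{\lfloor n/2\rfloor}$. By (\ref{nu}),
$\kappa$ equals $(q-1)/2$, $q-1$ and $q$ in the three cases listed. Now
apply Theorem \ref{main}.
\end{proof}

\begin{note}
A form of type $1$ in the sense of \cite[\S11]{HS} has $\varepsilon=1$
when $m$ is even and $\varepsilon=\eta(-1)$ when $m$ is odd, and a form
of type $\delta$ has the opposite sign. For $\ell=1$ the degrees
$\nu(c)/2$ are therefore those of cases (a)--(g) in the final theorem of
\cite{HS}.
\end{note}

\end{document}
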